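\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A short proof of Oppenheim's criteria for property (T) for groups acting on simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Oppenheim generalized \.{Z}uk's criterion for property (T) by combining the eigenvalues of the three links of a triangle. We deduce his theorem from a sum of three squares, working directly with the definition of property (T). The proof uses no cohomology, needs the complex to be connected rather than contractible, and gives a Kazhdan constant. The same method proves his cosine criterion and his vanishing theorems in higher degrees.

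\section{Introduction}

We begin by recalling the two criteria of \cite{O1}. In this section $X$ is a connected, locally finite, pure $2$-dimensional simplicial complex whose vertex links $X_u$ are connected, and $\Gamma$ is a locally compact unimodular group acting properly and cocompactly on $X$ by automorphisms. These are the assumptions of \cite{O1}, including its standing ones, except that $X$ is not required to be contractible.

\subsection{The criterion regarding Laplacian eigenvalues}

Let $\lambda_u$ be the smallest positive eigenvalue of the normalized Laplacian of the graph $X_u$. Building on Garland \cite{Ga}, Ballmann and \'{S}wiatkowski \cite{BS} obtained property (T) from $\lambda_u>\frac12$ at every vertex. \.{Z}uk \cite{Z1} obtained it from the positivity, on every edge, of
\[
S_{uv}=\lambda_u+\lambda_v-1 .
\]
Dymara and Januszkiewicz \cite{DJ} extended the method to unimodular groups. The main theorem of \cite{O1} (see also \cite{O2}) allows some $S_{uv}$ to be negative.

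\begin{thmone}[Oppenheim]
Suppose that every triangle $(u,v,w)$ of $X$ satisfies
\[
\lambda_u+\lambda_v+\lambda_w>\tfrac32,\qquad
S_{uv}S_{vw}+S_{vw}S_{wu}+S_{wu}S_{uv}>0 .
\]
Then $\Gamma$ has property (T).
\end{thmone}

\subsection{The criterion regarding angles}

Ershov and Jaikin-Zapirain \cite{EJ} and Kassabov \cite{Kas} derived property (T) from angles between fixed subspaces. Their criteria apply when one simplex is a fundamental domain; a later criterion for partite complexes is given in \cite{O3}. For general $X$, let $\cos_r(X_u,\Gamma_u)$ be the supremum of the ratios
\[
\frac{\sum \operatorname{Re}\langle\psi(v),\psi(w)\rangle}{\sum|\psi(v)|\,|\psi(w)|},
\qquad\text{subject to }\sum\bigl(\psi(v)+\psi(w)\bigr)=0 .
\]
The sums run over the edges $vw$ of $X_u$. The map $\psi$ is any equivariant map from the vertices of $X_u$ to a unitary representation of the stabilizer $\Gamma_u$ for which the denominator is nonzero.

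\begin{thmtwo}[Oppenheim]
Put $c_u=\cos_r(X_u,\Gamma_u)$. Suppose that
\[
\begin{pmatrix}1&-c_u&-c_v\\-c_u&1&-c_w\\-c_v&-c_w&1\end{pmatrix}
\]
is positive definite for every triangle $(u,v,w)$. Then $\Gamma$ has property (T).
\end{thmtwo}

\subsection{New proofs of the criteria}

Oppenheim's proof of Theorem 1, the only one we know of, has three stages. The localization formulas of \cite{BS} reduce the vanishing of $L^2$-cohomology to an inequality on one simplex. That inequality is reduced to real scalars and then, by Lagrange multipliers, to locating the roots of a determinant. Finally, the cohomology of $X$ is identified with that of $\Gamma$, and the Delorme--Guichardet theorem gives property (T).

Here the first stage is replaced by the symmetry of a random triangle and the second by the identity \eqref{sos}. The third is not needed, because we obtain a spectral gap directly. The whole proof is in Sections 2.1--2.3 and 3.1, and the only substantial result it quotes is the spectral theorem. The remaining sections treat Theorem 2 and higher degrees. In particular, Theorem 2 is proved without Shalom's theorem on reduced cohomology \cite{Sh}, which \cite{O1} relies on.

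Several ideas are borrowed. Summing inequalities over links is Garland's method, and asking for positivity on each simplex is Oppenheim's idea. Lemma \ref{sym} recasts the orbit count of \cite[Lemma 1.3]{BS} and \cite[Lemma 3.3]{DJ}. For a uniform bound on the eigenvalues, direct proofs with Kazhdan constants are known \cite{Z2}, \cite[Chapter 5]{BHV}, as are proofs using the energy of equivariant maps \cite{W,Gr,IN}. The role of the inequality $\Delta^2\geq\kappa\Delta$ is emphasized in \cite{Oz}. Conditioning a random simplex on a face is standard for high-dimensional expanders; see \cite{CL}, where it is combined with the same inequality.

\medskip
\textbf{Structure of the paper.} Section 2 sets up the averaging. Section 3 proves Theorem 1 and its version in all degrees, and Section 4 does the same for Theorem 2. Section 5 computes a Kazhdan constant in an example.

\section{Framework}

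From now on $X$ is connected, locally finite and pure of dimension $n\geq2$, and its links of positive dimension are connected. The locally compact unimodular group $\Gamma$ acts properly on $X$, so the stabilizer $\Gamma_\sigma$ of an ordered simplex $\sigma$ is compact and open. By unimodularity, its Haar measure $|\Gamma_\sigma|$ depends only on the orbit of $\sigma$. We write $\rho$ for a continuous unitary representation of $\Gamma$ on a Hilbert space $H$, and $\langle\cdot,\cdot\rangle$ for the real part of the inner product.

\subsection{General setting}

For a $\Gamma$-invariant function $F$ of an ordered $n$-simplex $\omega=(v_0,\dots,v_n)$, put
\[
\int F=\sum_{\omega \bmod \Gamma}\frac{F(\omega)}{|\Gamma_\omega|},
\]
provided $F\geq0$ or the sum converges absolutely. For a cocompact action the sum is finite, and we scale the Haar measure so that $\int1=1$.

Fix $1\leq k<n$ and name the first vertices of $\omega$ as follows:
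\[
\tau=(v_0,\dots,v_{k-1}),\qquad v=v_k,\qquad w=v_{k+1}.
\]
Let $\E_\tau$ denote the mean over the finitely many $\omega$ that begin with $\tau$. When $k=1$ we write $u$ for $\tau$. Theorem 1 needs only $n=2$ and $k=1$, where $\int$ is the expectation over a random triangle $(u,v,w)$.

\begin{lemma}\label{sym}
The value of $\int F$ is unchanged if the arguments of $F$ are permuted, or if $F$ is replaced by $\E_\tau F$.
\end{lemma}

\begin{proof}
Reordering the vertices permutes the orbits and preserves stabilizers. For the second claim, fix $\tau$ and let $\Omega$ be the set of $\omega$ beginning with $\tau$. The orbit of any $\omega\in\Omega$ meets $\Omega$ in $|\Gamma_\tau|/|\Gamma_\omega|$ points. The orbits meeting $\Omega$ therefore contribute $|\Gamma_\tau|^{-1}\sum_{\omega\in\Omega}F(\omega)$, which depends only on the mean of $F$ over $\Omega$.
\end{proof}

\subsection{Localization}

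Under $\E_\tau$, the pair $(v,w)$ is an oriented edge of the link $X_\tau$, weighted by the number of $n$-simplices containing $\tau vw$. For $n=2$ all the weights are $1$. Let $\lambda_\tau\in(0,2]$ be the smallest positive eigenvalue of the normalized Laplacian of this connected weighted graph. Every map $\psi$ from its vertices to $H$ satisfies
\begin{equation}\label{poincare}
\lambda_\tau\bigl(\E_\tau|\psi(v)|^2-|\E_\tau\psi(v)|^2\bigr)
\leq\tfrac12\,\E_\tau|\psi(v)-\psi(w)|^2 .
\end{equation}
For real $\psi$ this is the variational description of $\lambda_\tau$, and in general one sums over orthonormal coordinates.

\subsection{Spectral gap and property (T)}

Suppose that the action is cocompact, and take $k=1$. The equivariant maps $f$ from the vertices of $X$ to $H$ form a Hilbert space with $\|f\|^2=\int|f(u)|^2$. Define $\Delta f(u)=\E_u\bigl(f(u)-f(v)\bigr)$. By Lemma \ref{sym},
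\begin{equation}\label{energy}
\langle\Delta f,h\rangle=\int\langle f(u)-f(v),h(u)\rangle
=\frac12\int\langle f(u)-f(v),h(u)-h(v)\rangle .
\end{equation}
So $\Delta$ is bounded, self-adjoint and nonnegative. Since $X$ is connected, a map in its kernel is constant, and its value is an invariant vector.

Choose a finite set $R$ of representatives for the vertex orbits. Let $K$ be the compact set of those $g\in\Gamma$ for which $gR$ contains a vertex in $R$ or adjacent to $R$.

\begin{lemma}\label{gap}
Suppose that $\varepsilon>0$ and that $2\|\Delta f\|^2\geq\varepsilon\langle\Delta f,f\rangle$ for all $\rho$ and $f$. Then $\Gamma$ has property (T), and the Kazhdan constant of $K$ is at least $\sqrt\varepsilon/(2+\sqrt\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\rho$ have no nonzero invariant vector. The spectrum of $\Delta$ avoids $(0,\varepsilon/2)$ and $0$ is not an eigenvalue, so $\Delta\geq\varepsilon/2$.

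Take a unit vector $\xi$ and put $\eta=\max_{g\in K}|\rho(g)\xi-\xi|$. For a vertex $x$, let $f(x)$ be the Haar average of $\rho(g)\xi$ over the compact open coset $\{g:x\in gR\}$. Then $f$ is equivariant, and $|f(x)-\xi|\leq\eta$ for $x$ in or adjacent to $R$. Computing $\int$ with representatives that have $u\in R$, we get $\|f\|\geq1-\eta$ and, by \eqref{energy}, $\langle\Delta f,f\rangle\leq2\eta^2$. Hence $\sqrt\varepsilon\,(1-\eta)\leq2\eta$, which is the required lower bound on $\eta$.
\end{proof}

\subsection{$L^2$-cohomology}

This subsection is not used for Theorem 1, and it does not assume cocompactness. Let $L^j$ be the Hilbert space of alternating equivariant maps $\phi$ from ordered $j$-simplices to $H$ with $\|\phi\|^2=\int|\phi(v_0,\dots,v_j)|^2<\infty$. Up to a constant factor this is the norm of \cite{BS,O1}. Put $d\phi(\sigma)=\sum_i(-1)^i\phi(\sigma_i)$, where $\sigma_i$ is $\sigma$ without its $i$-th vertex. By Lemma \ref{sym}, $d$ is bounded. The quotients of $\ker d\subseteq L^k$ by $dL^{k-1}$ and by its closure are denoted $L^2H^k(X,\rho)$ and $L^2\mathcal H^k(X,\rho)$.

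For $\phi\in L^k$ put $\delta\phi(\tau)=\E_\tau\phi(v\tau)$, so that $\|\delta\phi\|\leq\|\phi\|$. If $\psi\in L^{k-1}$, then by Lemma \ref{sym} each of the $k+1$ terms of $\langle d\psi,\phi\rangle$ equals $\int\langle\psi(\tau),\phi(v\tau)\rangle=\langle\psi,\delta\phi\rangle$. Thus $d^*=(k+1)\delta$. A bounded operator has dense range if its adjoint is injective, and is onto if its adjoint is bounded below. Applied to $d:L^{k-1}\to\ker d$, this gives:
\begin{itemize}
\item $L^2\mathcal H^k(X,\rho)=0$ if $\delta$ is injective on cocycles;
\item $L^2H^k(X,\rho)=0$ if $\delta$ is bounded below on cocycles.
\end{itemize}
Garland's identity takes the following form.

\begin{lemma}\label{garland}
Every cocycle $\phi\in L^k$ satisfies $\int\langle\phi(v\tau),\phi(w\tau)\rangle=\|\phi\|^2/(k+1)$.
\end{lemma}

\begin{proof}
Put $\gamma=\tau vw$ and $x_i=(-1)^i\phi(\gamma_i)$, so that $x_0+\dots+x_{k+1}=0$. Exchanging two consecutive vertices of $\gamma$ exchanges the corresponding $x_i$ and reverses all signs. Hence $\int\langle x_i,x_j\rangle$ has the same value for all $i\neq j$. This value is $-\|\phi\|^2/(k+1)$, since $\int\langle x_0,\sum_jx_j\rangle=0$. Finally, $x_k=\phi(w\tau)$ and $x_{k+1}=-\phi(v\tau)$.
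\end{proof}

\section{Criteria via Laplacian eigenvalues}

\subsection{Property (T)}

\begin{lemma}
Let $p,q,r$ be real numbers, and put $A=p+q+r$ and $B=pq+qr+rp$. If $a+b+c=0$ in $H$, then
\begin{multline}\label{sos}
2A\bigl(p|a|^2+q|b|^2+r|c|^2\bigr)-B\bigl(|a|^2+|b|^2+|c|^2\bigr)\\
=|pa-qb|^2+|qb-rc|^2+|rc-pa|^2 .
\end{multline}
\end{lemma}

\begin{proof}
Expand the right side using $-2\langle a,b\rangle=|a|^2+|b|^2-|c|^2$ and its cyclic shifts. The coefficient of $|a|^2$ on each side is $2p^2+pq+rp-qr$, and the other two coefficients agree by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem 1]
With $(p,q,r)=(S_{uv},S_{vw},S_{wu})$, the two hypotheses say exactly that $A>0$ and $B>0$. Let $\varepsilon>0$ be the minimum of $B/(2A)$ over the finitely many orbits of triangles. Given an equivariant map $f$, put
\[
a=f(u)-f(v),\qquad b=f(v)-f(w),\qquad c=f(w)-f(u).
\]
Then
\begin{align*}
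2\|\Delta f\|^2\geq\int\lambda_u|\Delta f(u)|^2
&\geq\int\bigl(\lambda_u|a|^2-\tfrac12|b|^2\bigr)\\
&=\frac16\int\bigl(S_{uv}|a|^2+S_{vw}|b|^2+S_{wu}|c|^2\bigr)\\
&\geq\frac\varepsilon6\int\bigl(|a|^2+|b|^2+|c|^2\bigr)
=\varepsilon\langle\Delta f,f\rangle .
\end{align*}
The first line uses $\lambda_u\leq2$ and the integral of \eqref{poincare} for $\psi=f(u)-f(\cdot)$. The second averages over the six orderings of $u,v,w$, by Lemma \ref{sym}. The third uses \eqref{sos} and \eqref{energy}. By Lemma \ref{gap}, $\Gamma$ has property (T), with Kazhdan constant at least $\sqrt\varepsilon/(2+\sqrt\varepsilon)$ for $K$.
\end{proof}

\subsection{Vanishing in all degrees}

In higher degrees the next lemma takes the place of \eqref{sos}. It reflects the known description of the critical points of a polynomial as eigenvalues of a compression (see \cite{P}), and has a short direct proof.

\begin{lemma}\label{rolle}
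Let $s_0\leq\dots\leq s_N$ be real, $N\geq1$, and put $P(t)=\prod_i(t-s_i)$. Then $P'$ has a real root $t$ such that $\sum_i s_i|x_i|^2\geq t\sum_i|x_i|^2$ whenever $x_0+\dots+x_N=0$ in $H$.
\end{lemma}

\begin{proof}
If $s_0=s_1$, take $t=s_0$. Otherwise Rolle's theorem gives a root $t\in(s_0,s_1)$, and $P'(t)/P(t)=0$ reads $\sum_{i\geq1}(s_i-t)^{-1}=(t-s_0)^{-1}$. By Cauchy--Schwarz,
\[
(t-s_0)|x_0|^2\leq(t-s_0)\Bigl(\sum_{i\geq1}|x_i|\Bigr)^2\leq\sum_{i\geq1}(s_i-t)|x_i|^2 .\qedhere
\]
\end{proof}

For a $k$-simplex $\sigma$ and a $(k+1)$-simplex $\gamma$, put
\[
S_\sigma=\Bigl(\sum_{i=0}^k\lambda_{\sigma_i}\Bigr)-k,\qquad
P_\gamma(t)=\prod_{i=0}^{k+1}(t-S_{\gamma_i}).
\]
The action need not be cocompact in the following theorem.

\begin{theorem}\label{higher}
Suppose that there is $\varepsilon>0$ such that, for every $\gamma$, all roots of $P_\gamma'$ are at least $\varepsilon$. Then $L^2H^k(X,\rho)=0$ for every $\rho$.
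\end{theorem}

\begin{proof}
Let $\phi\in L^k$ be a cocycle and write $\gamma=\tau vw$. Integrate \eqref{poincare} for $\psi(v)=\phi(v\tau)$. By Lemma \ref{garland}, the right side integrates to $\frac{k}{k+1}\|\phi\|^2$. Hence
\begin{align*}
2\|\delta\phi\|^2&\geq\int\Bigl(\lambda_\tau-\frac k{k+1}\Bigr)|\phi(v\tau)|^2\\
&=\frac1{(k+1)(k+2)}\int\sum_iS_{\gamma_i}|\phi(\gamma_i)|^2
\geq\frac\varepsilon{k+1}\|\phi\|^2 .
\end{align*}
Here we averaged over the orderings of $\gamma$ and then applied Lemma \ref{rolle} to the vectors $(-1)^i\phi(\gamma_i)$. So $\delta$ is bounded below on cocycles.
\end{proof}

\begin{remark}
This is all of \cite[Theorem 3.4]{O1}, where the eigenvalues are scaled by $n-k$. The hypothesis there is a uniform positive lower bound, for some $k<l\leq n$, on the roots of
\[
\det\begin{pmatrix}\operatorname{diag}(t-S_\sigma)&D^{T}\\ D&0\end{pmatrix},
\]
where $D$ is the coboundary matrix from the $k$-faces to the $(k+1)$-faces of an $l$-simplex. For $l=k+1$ the determinant is $-P_\gamma'(t)$. For $l\geq k+2$ the rows of $D$ are dependent because $d^2=0$, so the determinant vanishes identically and the hypothesis cannot hold.
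\end{remark}

\section{Criteria via cosines of links}

Fix $\rho$; the action need not be cocompact. Let $c_\tau$ be real numbers, depending only on the orbit of the unordered $(k-1)$-simplex $\tau$, such that
\begin{equation}\label{cos}
\E_\tau\langle\psi(v),\psi(w)\rangle\leq c_\tau\,\E_\tau\bigl(|\psi(v)|\,|\psi(w)|\bigr)
\end{equation}
for every $\Gamma_\tau$-equivariant map $\psi$ from the vertices of $X_\tau$ to $H$ with $\E_\tau\psi(v)=0$. All the cosines of \cite[Section 4]{O1}, reduced or not, have this property (their defining sums being taken over all edges, as in the proofs there). For a $(k+1)$-simplex $\gamma$, let $M_\gamma$ be the matrix with diagonal entries $1$ and with $(i,j)$ entry $-c_{\gamma_i\cap\gamma_j}$ for $i\neq j$. The next theorem contains \cite[Theorem 4.4, Corollaries 4.5 and 4.6]{O1}.

\begin{theorem}\label{cosine}
If every $M_\gamma$ is positive definite, then $L^2\mathcal H^k(X,\rho)=0$. If moreover all their eigenvalues are at least $\varepsilon>0$, then $4(k+1)\|\delta\phi\|\geq\varepsilon\|\phi\|$ for every cocycle $\phi\in L^k$, and so $L^2H^k(X,\rho)=0$.
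\end{theorem}

\begin{proof}
Positive definiteness gives $|c_\tau|\leq1$. For a cocycle $\phi$, put $a=\phi(v\tau)$, $b=\phi(w\tau)$ and $z=\delta\phi(\tau)=\E_\tau a=\E_\tau b$. We have $|z|\leq\E_\tau|a|=\E_\tau|b|$, and $|a-z|\,|b-z|$ differs from $|a|\,|b|$ by at most $|z|(|a|+|b|+|z|)$. So \eqref{cos} for $\psi(v)=\phi(v\tau)-z$ gives
\[
\E_\tau\langle a,b\rangle\leq|z|^2+c_\tau\E_\tau\bigl(|a-z|\,|b-z|\bigr)
\leq c_\tau\E_\tau\bigl(|a|\,|b|\bigr)+4|z|\,\E_\tau|a| .
\]
Integrate, using Cauchy--Schwarz and Lemma \ref{garland}, and average over the orderings of $\gamma=\tau vw$:
\begin{align*}
4(k+1)\|\delta\phi\|\,\|\phi\|&\geq\|\phi\|^2-(k+1)\int c_\tau|a|\,|b|\\
&=\frac1{k+2}\int\sum_{i,j}(M_\gamma)_{ij}\,|\phi(\gamma_i)|\,|\phi(\gamma_j)| .
\end{align*}
The last expression is positive if $\phi\neq0$, so $\delta$ is injective on cocycles. Under the second hypothesis it is at least $\varepsilon\|\phi\|^2$.
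\end{proof}

\begin{proof}[Proof of Theorem 2]
The matrices in the statement are the $M_\gamma$ for $k=1$, up to the order of the indices. They are finite in number and independent of $\rho$, so their eigenvalues have a common lower bound $\varepsilon>0$. For $\phi=df$ we have $\delta\phi=\Delta f$ and $\|\phi\|^2=2\langle\Delta f,f\rangle$. Theorem \ref{cosine} gives $2\|\Delta f\|^2\geq(\varepsilon/4)^2\langle\Delta f,f\rangle$, and Lemma \ref{gap} applies.
\end{proof}

\section{An example}

Let $X$ be the universal cover of Kantor's geometry for the Lyons group \cite{Kan}, and let $\Gamma$ be the covering group. As recorded in \cite[Section 5.1]{O1}, the three links of each triangle have eigenvalues $1$, $1-\sqrt5/6$ and $1-\sqrt{15}/6$. Thus
\[
p=1-\frac{\sqrt5}6,\qquad q=1-\frac{\sqrt{15}}6,\qquad r=1-\frac{\sqrt5+\sqrt{15}}6 .
\]
Since $r<0$, \.{Z}uk's criterion does not apply. However, $A=0.963\ldots$ and $B=0.204\ldots$, so $\varepsilon>1/10$ in the proof of Theorem 1. The set $K$ of Section 2.3 therefore has Kazhdan constant greater than $1/8$.

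\end{document}
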